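\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\Pr{\mathrm{Pr}}
\def\E{\mathrm{E}}
\def\Cg{\mathrm{C}}
\allowdisplaybreaks[1]

\begin{document}
\title{A Short Proof of the $\varepsilon$-Capacity Theorem for Gaussian Degraded Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fong and Tan showed that, under expected power constraints, tolerating an error probability $\varepsilon$ on the Gaussian degraded relay channel has the same effect on capacity as dividing both powers by $1-\varepsilon$. We give a short, self-contained proof. Each direction reduces to one elementary lemma on the point-to-point Gaussian channel. The achievability part uses an array of codewords whose rows and columns are spherical codes. The converse part applies Jensen's inequality conditionally on correct decoding, and it remains valid with feedback. The proof also improves the lower and upper bounds on the second-order term from $-O(n^{4/5})$ and $O(\sqrt n\log n)$ to $-O(n^{2/3}(\log n)^{1/3})$ and $O(\sqrt n)$ respectively.
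\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} subject of this paper is the Gaussian degraded relay channel (RC). A source (node~1) communicates with a destination (node~3), assisted by a relay (node~2). The inputs and outputs are related by
\begin{equation}
Y_2=X_1+Z_2,\qquad Y_3=X_2+Y_2+Z_3, \label{channel}
\end{equation}
where $Z_2\sim\mathcal N(0,N_2)$ and $Z_3\sim\mathcal N(0,N_3)$ are independent and $N_2,N_3>0$. Let $P_1,P_2>0$ be the powers available at nodes~1 and~2. Write $\Cg(x)\triangleq\frac12\log(1+x)$ and
\begin{equation}
S\triangleq\max_{0\le\alpha\le1}\min\left\{\frac{\alpha P_1}{N_2},\ \frac{P_1+P_2+2\sqrt{(1-\alpha)P_1P_2}}{N_2+N_3}\right\}. \label{defS}
\end{equation}
Cover and El~Gamal~\cite{CEG} proved that the capacity is $\Cg(S)$. Fong and Tan~\cite{FT17} proved that, under expected power constraints, the $\varepsilon$-capacity is obtained by replacing each $P_i$ with $P_i/(1-\varepsilon)$. Since $S$ is homogeneous of degree one in $(P_1,P_2)$, their theorem reads
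\begin{equation}
C_\varepsilon=\Cg\left(\frac{S}{1-\varepsilon}\right). \label{intro}
\end{equation}
This is also the $\varepsilon$-capacity of an additive white Gaussian noise (AWGN) channel with signal-to-noise ratio~$S$. The proof below comes from taking that coincidence literally.

\subsection{Main Contributions}
We prove \eqref{intro} from first principles, without assuming any coding theorem or converse. There are two simplifications.

For achievability, we arrange the codewords in a square array. The relay always decodes within a row and the destination within a column. Each sees an ordinary spherical code for an AWGN channel, so one lemma covers every decoding step. The same lemma shows that the relay notices when the source is silent. All codewords have exactly the prescribed energy. Hence the binning, the two-stage sliding window decoder, the information density calculations and the power outage events of~\cite{FT17} are not needed.

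For the converse, we observe that every code for the RC is a feedback code for an AWGN channel with signal-to-noise ratio at most~$S$. We bound the size of such a code by conditioning on correct decoding. The conditioning inflates the expected energy by a factor of at most $1/(1-\varepsilon)$, and what remains is a variance calculation. This replaces the hypothesis tests, the truncation events and the moment generating function estimates of~\cite{FT17}.

\subsection{Related Work}
The theorem is due to Fong and Tan~\cite{FT17}, and theirs is the only earlier proof known to us. We keep their overall plan: decode-forward with power control in one direction, and one linear combination of the inputs for each cut in the other. Block Markov decode-forward originates in~\cite{CEG}. Backward decoding is due to Willems and van der Meulen~\cite{WM85} and was applied to the RC in~\cite{ZKB89}; see also~\cite[Ch.~16]{EGK}. Giving zero power to a fraction of the messages appears in~\cite{Pol10,YCDP15}. Spherical codes and their analysis by angles go back to Shannon~\cite{Sha59}. Superposition codewords with exactly prescribed norms and inner products were used for multiple access and broadcast channels in~\cite{ST15,TSSD23}.

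Conditioning on correct decoding is the change of measure of Gu and Effros~\cite{GE09}, developed further by Tyagi and Watanabe~\cite{TW20} and by Hamad, Wigger and Sarkiss~\cite{HWS23}. Truong, Fong and Tan~\cite{TFT17} found the $\varepsilon$-capacity of the AWGN channel with feedback. Their converse has an $O(\sqrt{n\log n})$ remainder and uses truncation, the meta-converse and the Berry--Esseen theorem. Our Lemma~\ref{lemConv} is a sharper version of that converse with a direct proof. Under almost-sure power constraints, the strong converse for the RC~\eqref{channel} was proved in~\cite{FT19} by a Gaussian method of types.

\subsection{Paper Outline}
Section~\ref{secModel} gives the definitions and the theorem. Section~\ref{secPrelim} proves the two point-to-point lemmas. Section~\ref{secAch} deduces achievability from the first lemma, and Section~\ref{secConv} deduces the converse from the second.

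\subsection{Notation}
Logarithms are natural and all maps are measurable. We write $[K]$ for $\{1,\ldots,K\}$ and $X^n$ for $(X_1,\ldots,X_n)$. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and all spheres are centered at the origin. Constants in $O(\cdot)$ depend only on $(\varepsilon,P_1,P_2,N_2,N_3)$.

\section{Gaussian Degraded Relay Channel and Its $\varepsilon$-Capacity}\label{secModel}
The channel \eqref{channel} is used at times $t\in[n]$. The noises are independent over time and independent of the message.

\begin{Definition}
An \emph{$(n,M,P_1,P_2,\varepsilon)$-code} has a message $W$ uniform on $[M]$, source inputs $X_{1,t}=f_{1,t}(W)$, relay inputs $X_{2,t}=f_{2,t}(Y_2^{t-1})$ and an estimate $\hat W=\varphi(Y_3^n)\in[M]$, such that
\begin{equation*}
\E\|X_1^n\|^2\le nP_1,\qquad \E\|X_2^n\|^2\le nP_2,\qquad \Pr\{\hat W\ne W\}\le\varepsilon.
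\end{equation*}
In a \emph{feedback code}, $f_{1,t}$ and $f_{2,t}$ may also depend on $(Y_2^{t-1},Y_3^{t-1})$.
\end{Definition}

\begin{Definition}
Let $M^*(n,\varepsilon)$ be the largest $M$ for which an $(n,M,P_1,P_2,\varepsilon)$-code exists. The \emph{$\varepsilon$-capacity} is $C_\varepsilon\triangleq\liminf_{n\to\infty}\frac1n\log M^*(n,\varepsilon)$.
\end{Definition}

\begin{Theorem}\label{thm}
For every $\varepsilon\in(0,1)$,
\begin{equation}
C_\varepsilon=\Cg\left(\frac S{1-\varepsilon}\right)
=\max_{0\le\alpha\le1}\min\left\{\Cg\left(\frac{\alpha P_1}{(1-\varepsilon)N_2}\right),\ \Cg\left(\frac{P_1+P_2+2\sqrt{(1-\alpha)P_1P_2}}{(1-\varepsilon)(N_2+N_3)}\right)\right\}. \label{main}
\end{equation}
More precisely,
\begin{align}
\log M^*(n,\varepsilon)&\ge n\Cg\left(\frac S{1-\varepsilon}\right)-O\big(n^{2/3}(\log n)^{1/3}\big), \label{lower}\\
\log M^*(n,\varepsilon)&\le n\Cg\left(\frac S{1-\varepsilon}\right)+\sqrt{\frac n{2(1-\varepsilon)}}+\log\frac1{1-\varepsilon}. \label{upper}
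\end{align}
The bound \eqref{upper} holds for every $n$, and it also holds for feedback codes.
\end{Theorem}

\begin{Remark}
Statement \eqref{main} is \cite[Th.~1]{FT17}. It follows from \eqref{lower} and \eqref{upper}, which also imply the second-order bounds and the feedback extension in~\cite{FT17}. The exact order of the second-order term is not determined here.
\end{Remark}

\section{Preliminaries}\label{secPrelim}
\subsection{Angle Decoding of Spherical Codes}
Fix $s>0$ and let $\theta\in(0,\pi/2)$ satisfy $\cot^2\theta=s$. The \emph{angle decoder} for nonzero vectors $c_1,\ldots,c_K$ maps $y$ to $j$ if $c_j$ is the only one of them that makes an angle at most $\theta$ with $y$. In all other cases it maps $y$ to~$0$.

\begin{Lemma}\label{lemAch}
Let $\delta>0$. In a Euclidean space of dimension $d\ge2$, let $c_1,\ldots,c_K$ be independent and uniform on a sphere of radius
\begin{equation*}
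r\ge\sqrt{dN}\,\big((1+\delta)\sqrt s+\delta\big),
\end{equation*}
and let $Z\sim\mathcal N(0,NI_d)$ be independent of them. Fix $j\in[K]$. Then each of the events
\begin{equation*}
\{c_j+Z\text{ is not decoded as }j\}\qquad\text{and}\qquad\{Z\text{ is not decoded as }0\}
\end{equation*}
has probability at most $Ke^{-(d-1)\Cg(s)}+2e^{-d\delta^2/2}$.
\end{Lemma}
\begin{IEEEproof}
The angle between $c_i$ and any nonzero vector independent of $c_i$ has density proportional to $\sin^{d-2}\psi$ on $[0,\pi]$. Substituting $\sin\psi=x\sin\theta$ gives
\begin{equation*}
\int_0^\theta\sin^{d-2}\psi\,\mathrm d\psi=\sin^{d-1}\theta\int_0^1\frac{x^{d-2}\,\mathrm dx}{\sqrt{1-x^2\sin^2\theta}}\le\sin^{d-1}\theta\int_0^{\pi/2}\sin^{d-2}\psi\,\mathrm d\psi.
\end{equation*}
So this angle is at most $\theta$ with probability at most $\sin^{d-1}\theta=e^{-(d-1)\Cg(s)}$. A union bound handles all the codewords when the input is $Z$, and all the $c_i$ with $i\ne j$ when the input is $c_j+Z$.

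It remains to consider the angle between $c_j$ and $c_j+Z$. The Chernoff bounds for Gaussian and chi-square variables give
\begin{equation*}
\Pr\big\{\langle Z,c_j/r\rangle<-\delta\sqrt{dN}\big\}\le e^{-d\delta^2/2},\qquad
\Pr\big\{\|Z\|>(1+\delta)\sqrt{dN}\big\}\le\big((1+\delta)e^{-\delta-\delta^2/2}\big)^d\le e^{-d\delta^2/2}.
\end{equation*}
Outside these two events, the component of $c_j+Z$ along $c_j$ is at least $(1+\delta)\sqrt{dNs}$, and the orthogonal component has length at most $(1+\delta)\sqrt{dN}$. The angle is then at most $\theta$.
\end{IEEEproof}

\subsection{Conditioning on Correct Decoding}
The next lemma concerns an AWGN channel with feedback, in which both terminals know a random vector~$T$.

\begin{Lemma}\label{lemConv}
Let $W$, $T$ and $Z^n$ be independent, with $W$ uniform on $[M]$ and $Z^n\sim\mathcal N(0,NI_n)$. Let $Y^n=X^n+Z^n$, where each $X_t$ is a function of $(W,T,Z^{t-1})$, and let $\hat W\in[M]$ be a function of $(T,Y^n)$. If $\E\|X^n\|^2\le nNS$ and $\Pr\{\hat W\ne W\}\le\varepsilon$, then $\log M$ is at most the right side of~\eqref{upper}.
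\end{Lemma}
\begin{IEEEproof}
By scaling, assume $N=1$. Put $s=S/(1-\varepsilon)$, $\mathcal A=\{\hat W=W\}$ and $p=\Pr\{\mathcal A\}\ge1-\varepsilon$. Let $\phi_v$ be the density of $\mathcal N(0,vI_n)$.

By induction on $t$, the triple $(W,T,Y^{t-1})$ determines $Z^{t-1}$ and $X_t$. Given this triple, $Y_t\sim\mathcal N(X_t,1)$. Hence the conditional density of $Y^n$ given $(W,T)$, evaluated at $Y^n$, is $\phi_1(Z^n)$. For each value of $T$ the decoding regions $\mathcal D_w(T)$ partition $\mathbb R^n$, so
\begin{equation*}
\E\left[\left.\frac{\phi_{1+s}(Y^n)}{\phi_1(Z^n)}\,\right|\mathcal A\right]=\frac1{pM}\,\E\left[\sum_{w=1}^M\int_{\mathcal D_w(T)}\phi_{1+s}(y)\,\mathrm dy\right]=\frac1{pM}.
\end{equation*}
Jensen's inequality and the expansion of $\|X^n+Z^n\|^2$ now give
\begin{equation}
\log(pM)\le\E\left[\left.\log\frac{\phi_1(Z^n)}{\phi_{1+s}(Y^n)}\,\right|\mathcal A\right]
=n\Cg(s)+\frac{\E\big[\|X^n\|^2\,\big|\,\mathcal A\big]-ns+\E[G\,|\,\mathcal A]}{2(1+s)}, \label{jensen}
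\end{equation}
where $G\triangleq\sum_{t=1}^n\big(2X_tZ_t+s(1-Z_t^2)\big)$.

Every nonnegative random variable $V$ satisfies $\E[V|\mathcal A]\le\E[V]/p$. Taking $V=\|X^n\|^2$ gives $\E[\|X^n\|^2|\mathcal A]\le ns$. Next, given $(W,T,Z^{t-1})$, the $t$-th term of $G$ has mean $0$ and second moment $4X_t^2+2s^2$. The terms are therefore orthogonal, and
\begin{equation*}
\E[G^2]=4\E\|X^n\|^2+2ns^2\le2n(1+s)^2.
\end{equation*}
Taking $V=G^2$ gives $\E[G|\mathcal A]\le(1+s)\sqrt{2n/p}$. Thus \eqref{jensen} yields $\log(pM)\le n\Cg(s)+\sqrt{n/(2p)}$, and the claim follows from $p\ge1-\varepsilon$.
\end{IEEEproof}

\section{Achievability Proof of Theorem~\ref{thm}}\label{secAch}
In this section we prove \eqref{lower}, assuming throughout that $n$ is large. Let $\alpha$ attain the maximum in \eqref{defS}, and set
\begin{equation*}
\delta=\left(\frac{2\log n}n\right)^{1/3},\qquad L=\lfloor1/\delta\rfloor,\qquad k=\left\lfloor\frac n{L+1}\right\rfloor,\qquad\lambda=1-\varepsilon+3\delta.
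\end{equation*}
We use $L+1$ blocks of length $k$ and leave any remaining channel uses idle. Define $s>0$ and $K$ by
\begin{equation*}
(1+\delta)\sqrt s+\delta=\sqrt{S/\lambda},\qquad K=\big\lfloor e^{(k-2)\Cg(s)}/n\big\rfloor.
\end{equation*}
Since $k=n\delta(1+O(\delta))$, we have $(k-1)\delta^2/2=\log n-o(1)$. Hence the bound in Lemma~\ref{lemAch} is at most $4/n$ for $d\in\{k-1,k\}$.

\subsection{Generation of the Codeword Array}
Independently for each $i\in[K]$, draw $v(i)$ uniformly from the unit sphere of $\mathbb R^k$, and then draw $u(i,1),\ldots,u(i,K)$ independently and uniformly from the unit sphere of the hyperplane $v(i)^\perp$. Put
\begin{equation*}
x_1(i,j)=\sqrt{kP_1/\lambda}\,\big(\sqrt\alpha\,u(i,j)+\sqrt{1-\alpha}\,v(i)\big),\qquad x_2(i)=\sqrt{kP_2/\lambda}\,v(i).
\end{equation*}
These vectors have energies exactly $kP_1/\lambda$ and $kP_2/\lambda$. The array contains two families of spherical codes.
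\begin{itemize}
\item \emph{Row $i$.} Given $v(i)$, the projections of $x_1(i,1),\ldots,x_1(i,K)$ onto $v(i)^\perp$ are independent and uniform on a sphere in $v(i)^\perp$ of squared radius $k\alpha P_1/\lambda\ge kN_2S/\lambda$. The \emph{row-$i$ decoder} projects its input onto $v(i)^\perp$ and applies the angle decoder for these $K$ vectors.
\item \emph{Column $j$.} The vectors $x_1(i,j)+x_2(i)$, $i\in[K]$, are independent and have rotation-invariant laws. Each has squared length
\begin{equation*}
k\big(P_1+P_2+2\sqrt{(1-\alpha)P_1P_2}\big)/\lambda\ge k(N_2+N_3)S/\lambda,
\end{equation*}
so they are uniform on a sphere in $\mathbb R^k$. The \emph{column-$j$ decoder} is the angle decoder for these $K$ vectors.
\end{itemize}
Lemma~\ref{lemAch} thus applies to each row, conditionally on $v(i)$, with $(d,N)=(k-1,N_2)$. It applies to each column with $(d,N)=(k,N_2+N_3)$.

\subsection{Encoding and Decoding}
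There are $M=\lfloor K^L/(1-\varepsilon+\delta)\rfloor\ge K^L$ messages. Call $K^L$ of them \emph{active} and label them by $(w_1,\ldots,w_L)\in[K]^L$. Call the others \emph{silent}. Since $1/M\le\delta$, the fraction $q=K^L/M$ of active messages satisfies
\begin{equation}
1-\varepsilon+\delta\le q\le1-\varepsilon+2\delta. \label{fraction}
\end{equation}

\emph{Source.} For a silent message it sends zeros. For an active message it sends $x_1(w_{\ell-1},w_\ell)$ in block $\ell\in[L+1]$, where $w_0=w_{L+1}=1$.

\emph{Relay.} It sends zeros in block~1 and sets $\tilde w_0=1$. For $\ell=1,\ldots,L$, it obtains $\tilde w_\ell$ by applying the row-$\tilde w_{\ell-1}$ decoder to its $\ell$-th received block, and it sends $x_2(\tilde w_\ell)$ in block $\ell+1$. If some $\tilde w_\ell$ is $0$, it stops and sends zeros from then on.

\emph{Destination.} It sets $\hat w_{L+1}=1$. For $\ell=L+1,\ldots,2$, it obtains $\hat w_{\ell-1}$ by applying the column-$\hat w_\ell$ decoder to its $\ell$-th received block. It outputs the message $(\hat w_1,\ldots,\hat w_L)$. If some estimate is $0$, it stops and outputs a fixed message.

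\subsection{Calculation of Error Probability}
Let $Z_2(\ell)$ and $Z_3(\ell)$ be the noise vectors in block $\ell$. For a fixed active message, consider these $2L$ events:
\begin{itemize}
\item for $1\le\ell\le L$, the row-$w_{\ell-1}$ decoder does not map $x_1(w_{\ell-1},w_\ell)+Z_2(\ell)$ to $w_\ell$;
\item for $2\le\ell\le L+1$, the column-$w_\ell$ decoder does not map $x_1(w_{\ell-1},w_\ell)+x_2(w_{\ell-1})+Z_2(\ell)+Z_3(\ell)$ to $w_{\ell-1}$.
\end{itemize}
If none occurs, then $\tilde w_\ell=w_\ell$ for all $\ell\in[L]$ by forward induction, and then $\hat w_\ell=w_\ell$ for all $\ell\in[L]$ by backward induction. For a silent message, consider the single event that the row-$1$ decoder does not map $Z_2(1)$ to~$0$. If it does not occur, the relay never transmits. By Lemma~\ref{lemAch}, each of these events has probability at most $4/n$, averaged over the array.

For a given array, let $\eta_1$ be the error probability given that $W$ is active. Let $\eta_0$ be the probability that the relay ever transmits given that $W$ is silent. Then $\E[\eta_0+\eta_1]\le4(2L+1)/n\le\delta$, because $L\le1/\delta$ and $n\delta^2\to\infty$. Fix an array with $\eta_0+\eta_1\le\delta$. By \eqref{fraction}, the resulting deterministic code satisfies
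\begin{equation*}
\Pr\{\hat W\ne W\}\le1-q+\eta_1\le\varepsilon.
\end{equation*}

\subsection{Calculation of Power and Rate}
Node $i\in\{1,2\}$ never spends more energy than $nP_i/\lambda$. By \eqref{fraction}, it spends any energy at all with probability at most $q+\eta_0\le\lambda$. Both power constraints therefore hold.

Finally, $L(k-2)=n-O(n\delta)$, $s=S/(1-\varepsilon)+O(\delta)$ and $L\log(2n)=O(n\delta)$. Hence
\begin{equation*}
\log M\ge L\log K\ge L(k-2)\Cg(s)-L\log(2n)=n\Cg\left(\frac S{1-\varepsilon}\right)-O(n\delta),
\end{equation*}
which is \eqref{lower}.\hfill\IEEEQED

\section{Converse Proof of Theorem~\ref{thm}}\label{secConv}
In this section we prove \eqref{upper}. Fix an $(n,M,P_1,P_2,\varepsilon)$-feedback code. Both of its inputs at time $t$ are functions of $(W,Z_2^{t-1},Z_3^{t-1})$.

\subsection{Powers of Two Linear Combinations of the Inputs}
Put
\begin{equation}
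\rho=\frac{\E\langle X_1^n,X_2^n\rangle}{n\sqrt{P_1P_2}},\qquad a=\rho\sqrt{P_1/P_2}. \label{rho}
\end{equation}
The Cauchy--Schwarz inequality gives $|\rho|\le1$. Expanding the squares gives
\begin{equation}
\E\|X_1^n+X_2^n\|^2\le n\big(P_1+P_2+2|\rho|\sqrt{P_1P_2}\big),\qquad
\E\|X_1^n-aX_2^n\|^2\le n(1-\rho^2)P_1. \label{powers}
\end{equation}
By \eqref{defS} with $\alpha=1-\rho^2$, either the first bound is at most $n(N_2+N_3)S$ or the second is at most $nN_2S$. We check that Lemma~\ref{lemConv} applies in each case.

\subsection{Reduction to a Point-to-Point Channel}
\emph{Case 1: $\E\|X_1^n+X_2^n\|^2\le n(N_2+N_3)S$.} Take
\begin{equation*}
X^n=X_1^n+X_2^n,\qquad Z^n=Z_2^n+Z_3^n,\qquad T=N_3Z_2^n-N_2Z_3^n,\qquad N=N_2+N_3.
\end{equation*}
The vectors $T$ and $Z^n$ are jointly Gaussian and uncorrelated, so they are independent. The pair $(T,Z^{t-1})$ determines $(Z_2^{t-1},Z_3^{t-1})$, so $X_t$ is a function of $(W,T,Z^{t-1})$. Also $Y^n=Y_3^n$ determines $\hat W$.

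\emph{Case 2: $\E\|X_1^n-aX_2^n\|^2\le nN_2S$.} Take
\begin{equation*}
X^n=X_1^n-aX_2^n,\qquad Z^n=Z_2^n,\qquad T=Z_3^n,\qquad N=N_2.
\end{equation*}
Again $T$ is independent of $Z^n$, and $X_t$ is a function of $(W,T,Z^{t-1})$. Now $Y^n=Y_2^n-aX_2^n$. From $(T,Y^n)$ one computes successively, for $t=1,\ldots,n$,
\begin{equation*}
X_{2,t}=f_{2,t}(Y_2^{t-1},Y_3^{t-1}),\qquad Y_{2,t}=Y_t+aX_{2,t},\qquad Y_{3,t}=X_{2,t}+Y_{2,t}+T_t.
\end{equation*}
So $\hat W$ is a function of $(T,Y^n)$.

In both cases Lemma~\ref{lemConv} gives \eqref{upper}. This completes the proof of Theorem~\ref{thm}.\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{CEG} T.~M. Cover and A.~El~Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, pp.~572--584, 1979.
\bibitem{FT17} S.~L. Fong and V.~Y.~F. Tan, ``Achievable rates for Gaussian degraded relay channels with non-vanishing error probabilities,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1604.01566.
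\bibitem{WM85} F.~M.~J. Willems and E.~C. van der Meulen, ``The discrete memoryless multiple-access channel with cribbing encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, pp.~313--327, 1985.
\bibitem{ZKB89} C.-M. Zeng, F.~Kuhlmann, and A.~Buzo, ``Achievability proof of some multiuser channel coding theorems using backward decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~6, pp.~1160--1165, 1989.
\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Pol10} Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{YCDP15} W.~Yang, G.~Caire, G.~Durisi, and Y.~Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, pp.~4598--4615, 2015.
\bibitem{Sha59} C.~E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, no.~3, pp.~611--656, 1959.
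\bibitem{ST15} J.~Scarlett and V.~Y.~F. Tan, ``Second-order asymptotics for the Gaussian MAC with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~12, 2015.
\bibitem{TSSD23} D.~Tuninetti, P.~Sheldon, B.~Smida, and N.~Devroye, ``On second order rate regions for the static scalar Gaussian broadcast channel,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~41, 2023.
\bibitem{GE09} W.~Gu and M.~Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.
\bibitem{TW20} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020, arXiv:1805.04625.
\bibitem{HWS23} M.~Hamad, M.~Wigger, and M.~Sarkiss, ``Strong converses using typical changes of measures and asymptotic Markov chains,'' 2023, arXiv:2301.06289.
\bibitem{TFT17} L.~V. Truong, S.~L. Fong, and V.~Y.~F. Tan, ``On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1512.05088.
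\bibitem{FT19} S.~L. Fong and V.~Y.~F. Tan, ``Strong converse theorems for multimessage networks with tight cut-set bound,'' \emph{Probl. Inf. Transm.}, vol.~55, 2019, arXiv:1606.04678.
\end{thebibliography}
\end{document}
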